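\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\defeq}{\coloneqq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2em,label=\textup{(\roman*)},itemsep=3pt}

\title{On $C^2$ convex billiards whose curvature has corners}
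\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C83; Secondary 37E40, 37J40}
\keywords{Convex billiards, invariant circles, caustics, Lazutkin's theorem, Hubacher's theorem}

\begin{document}

\begin{abstract}
Convex billiard tables with positive, continuous, piecewise smooth curvature are covered neither by Lazutkin's existence theorem for caustics nor by Hubacher's non-existence theorem. We show that both behaviors occur in this class, depending on the jumps of the derivative of the curvature. If the jumps are positive, of any size, then no invariant circle comes near the boundary. If they are negative and their total scale-invariant size is below an absolute constant, then invariant circles accumulate at the boundary. In particular, the table $r=1+\lambda\varphi^2(2\pi-\varphi)^2$ has a stable boundary for small $\lambda<0$, while for small $\lambda>0$ it has no invariant circle at all.
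\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a bounded convex plane domain. We parametrize $\partial\Omega$ by arclength, $s\mapsto\gamma(s)$, and write $\kappa$ for the curvature. The billiard map $T$ acts on the annulus $\partial\Omega\times(0,\pi)$, whose second coordinate $\vartheta$ is the angle between the outgoing chord and the tangent. An \emph{invariant circle} is a homotopically nontrivial simple closed curve in this annulus that is invariant under $T$. The tangent lines of a convex caustic form an invariant circle. We put $\T\defeq\R/\Z$.

\begin{definition}
The table $\Omega$ is \emph{admissible} if $\gamma$ is of class $C^2$, $\kappa>0$, and there are points $c_1,\dots,c_m$, $m\ge1$, called \emph{junctions}, such that $\kappa$ is $C^\infty$ on each closed arc between consecutive junctions. The boundary is \emph{stable} if every collar $\{0<\vartheta<\vartheta_0\}$ contains an invariant circle. It is \emph{unstable} if some collar meets no invariant circle.
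\end{definition}

\subsection{Background and motivation}

Lazutkin \cite{Laz73} proved that caustics accumulate at the boundary of every sufficiently smooth table of positive curvature, and Douady \cite{Dou82} lowered the required smoothness to $C^6$. Two classical results go in the opposite direction. Mather \cite{Mat82} showed that there is no invariant circle if the curvature vanishes somewhere. Hubacher \cite{Hub87} showed that the boundary is unstable if the curvature has a jump. Quantitative versions of Mather's theorem were obtained by Gutkin and Katok \cite{GK95}.

For piecewise smooth tables, the first case left open by Hubacher's theorem is that of a continuous curvature whose derivative jumps. Tables of this regularity appear in the study by Bunimovich and Grigo \cite{BG18} of how smooth a chaotic convex billiard can be. They also arise from the string construction around regular polygons, the best known example being Fetter's hexagonal billiard \cite{Fet12,BY22}. Bunimovich and Shapiro \cite{BS23} state that string billiards over polygons have no caustics near the boundary. Their argument treats a caustic as a union of arcs of confocal ellipses, and it does not address general invariant circles.

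The low-regularity theory of twist maps does not reach this class. Herman's theorems \cite{Her86} for rotation numbers of constant type need three derivatives of the map in $L^p$ with $p>1$; see also \cite{KO93} for a different method. The billiard map of an admissible table is in general only $C^{1,1}$, and its third derivative is a measure. Moreover, as we shall see, the effect of a junction does not become small near the boundary. To our knowledge, the following question has been open.

\smallskip
\noindent\textbf{Question.} {\it Does a corner in the graph of a positive continuous curvature make the boundary unstable, as a jump of the curvature does?}
\smallskip

The answer depends on whether the corner is convex or concave.

\subsection{The Lazutkin parameter and the strength of a junction}

Let $\mathcal L\defeq\int_{\partial\Omega}\kappa^{2/3}\,ds$. The \emph{Lazutkin parameter} is $x(s)\defeq\mathcal L^{-1}\int_0^s\kappa^{2/3}$, and it has period $1$.

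\begin{definition}
The \emph{strength} of the junction $c_j$ is the jump of $d\ln\kappa/dx$ at $c_j$,
\[
\sigma_j\defeq\mathcal L\,\kappa(c_j)^{-5/3}\bigl(\kappa'(c_j+)-\kappa'(c_j-)\bigr).
\]
The \emph{total strength} is $W\defeq\sum_j|\sigma_j|$.
\end{definition}

These numbers are unchanged by similarities and by reversal of orientation. We always scale $\Omega$ so that $\mathcal L=1$ when we use the Lazutkin parameter. The graph of $\kappa$ has a convex corner at $c_j$ if $\sigma_j>0$ and a concave corner if $\sigma_j<0$.

\subsection{Main results}

\begin{theorem}[Instability at convex corners]\label{thm:unstable}
There is an absolute constant $C_*$ such that the boundary of an admissible table is unstable in each of the following cases:
\begin{enumerate}
\item $\sigma_j\ge0$ for all $j$, and $W>0$;
\item $\sum_j\sigma_j>C_*W^{3/2}$.
\end{enumerate}
\end{theorem}

Let $\Omega_\lambda$ be the table given in polar coordinates by
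\[
r=1+\lambda\varphi^2(2\pi-\varphi)^2,\qquad0\le\varphi\le2\pi.
\]
For small $|\lambda|$ it is admissible, with one junction at $\varphi=0$, where $\kappa'$ jumps by $48\pi\lambda$.

\begin{theorem}[A nearly circular table without invariant circles]\label{thm:none}
For all sufficiently small $\lambda>0$, the billiard map of $\Omega_\lambda$ has no invariant circle. In particular, $\Omega_\lambda$ has no convex caustic.
\end{theorem}

\begin{theorem}[Stability at weak concave corners]\label{thm:stable}
Let $\beta\defeq(\sqrt5-1)/2$. There is an absolute constant $w_*>0$ with the following property. If $\Omega$ is admissible, $\sigma_j\le0$ for all $j$, and $W<w_*$, then the boundary is stable. More precisely, for every sufficiently large integer $N$ there is an invariant circle on which $\vartheta=O(1/N)$ and $T$ is topologically conjugate to the rotation by $1/(N-\beta)$.
\end{theorem}

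\begin{corollary}[One corner]\label{cor:one}
Let $\Omega$ have a single junction, of strength $\sigma$ with $|\sigma|<w_*$. Then the boundary is stable if and only if $\sigma\le0$. In particular, the boundary of $\Omega_\lambda$ is stable for small $\lambda<0$.
\end{corollary}

\begin{corollary}[String billiards]\label{cor:string}
For every sufficiently large odd $n$, the string construction around the regular $n$-gon yields, for a suitable length of string, a $C^2$ table with stable boundary.
\end{corollary}

Corollary~\ref{cor:one} is immediate from Theorems~\ref{thm:unstable} and~\ref{thm:stable}. Corollary~\ref{cor:string} is proved in Section~\ref{subsec:string}.

\begin{remark}[Necessity of the smallness assumption]\label{rem:large}
Theorem~\ref{thm:unstable}(i) needs no bound on $W$, but Theorem~\ref{thm:stable} does. A single junction with $\sigma<-12$ makes the boundary unstable; see Section~\ref{subsec:large}.
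\end{remark}

\begin{remark}[Cases not decided]
We do not locate the transition between $\sigma=-w_*$ and $\sigma=-12$. Corners of both signs are treated only under condition (ii). The constant $w_*$ is not computed, and we make no claim about Fetter's hexagonal table. Theorem~\ref{thm:stable} produces invariant circles, which is what confines orbits near the boundary. We do not assert that the envelopes of their chords are convex curves.
\end{remark}

\subsection{Outline of the proofs and organization of the paper}

All three theorems concern the fourth derivative of the action in the direction tangent to an invariant circle. Section~\ref{sec:generating} shows that, near the boundary, this derivative is negligible except on the chords that cross a junction, where it equals $-\sigma_j$ to leading order.

Section~\ref{sec:obstruction} proves that the fourth derivative cannot be negative along an invariant circle. A quadrature formula that is exact for cubic polynomials gives a quantity that decreases along the iterates of an interval, as long as they avoid the junctions. This quantity obeys a Riccati inequality, which we use as in Hopf's argument \cite{Hop48}. The inequality forces the conjugacy to a rotation to be absolutely continuous. It also forces a definite distortion at arbitrarily small scales, which contradicts Lebesgue's differentiation theorem. No arithmetic condition is involved. Section~\ref{sec:instability} deduces Theorems~\ref{thm:unstable} and~\ref{thm:none}.

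Section~\ref{sec:persistence} proves a persistence theorem that assumes only an upper bound on the fourth derivative. The use of $L^2$ estimates for the differentiated invariance equation goes back to Herman \cite{Her86}, and the regularized variational problem is due to Moser \cite{Mos86}. The small divisors are handled in Appendix~\ref{app:exp} by means of two estimates from \cite{LW26}. Section~\ref{sec:return} applies the persistence theorem to the map that makes one turn around the table, and proves Theorem~\ref{thm:stable}.

\section{The generating function near the boundary}\label{sec:generating}

We use the generating function $H\defeq s'-s-|\gamma(s')-\gamma(s)|$, written in the Lazutkin parameter as $H(x,x')$, and we put $y\defeq x'-x$. Junctions are identified with their lifts to the $x$-axis. With the momenta
\[
Y\defeq-\partial_1H(x,x')=\kappa^{-2/3}(1-\cos\vartheta),\qquad Y'\defeq\partial_2H(x,x'),
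\]
the billiard map is $(x,Y)\mapsto(x',Y')$. The function $b\defeq-\partial_{12}H$ is continuous and positive for $0<y<1$. For $v\in\R^2$ we write $D^kH[v]$ for the $k$th derivative of $H$ in the direction $v$.

By Birkhoff's theorem (see \cite[Chapter~I]{Her83} and \cite{Mat82}), an invariant circle is a Lipschitz graph over $\partial\Omega$. Its chords are therefore the pairs $(x,g(x))$, where $g$ is an increasing bi-Lipschitz homeomorphism of $\R$ with $g(x+1)=g(x)+1$ and $0<g(x)-x<1$.

\subsection{Expansion for short chords}

Fix $y_0\le1/4$ smaller than half the least distance between junctions. A chord with $y\le y_0$ is \emph{regular} if the interval $(x,x')$ contains no junction. It \emph{crosses} $c_j$ if $x\le c_j\le x'$, and in that case we put $a_-\defeq c_j-x$ and $a_+\defeq x'-c_j$. Let $H_0(y)$ be the generating function of the disc. It is odd and analytic, and $H_0(y)=y^3/24+O(y^5)$.

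\begin{lemma}\label{lem:expansion}
There are functions $G$ and $G_j$, smooth up to the boundary of their domains, such that
\[
H=H_0(y)+y^5G(x,y)\qquad\text{and}\qquad
H=H_0(y)-\frac{\sigma_j}{24}a_-^2a_+^2+y^5G_j(a_-/y,y)
\]
on the regular chords of each arc and on the chords crossing $c_j$, respectively.
\end{lemma}

\begin{proof}
The chord vector is $y$ times a nonvanishing vector. This vector is a smooth function of $(x,y)$ in the first case and of $(a_-/y,y)$ in the second. Hence $H$ is smooth in these variables up to $y=0$, and it suffices to compute it modulo $O(y^5)$.

Let $\psi$ be the tangent angle and $\bar\psi$ its arclength mean over the arc. The chord has length $|\int e^{i(\psi-\bar\psi)}ds|$, so
\[
H=\tfrac12\int(\psi-\bar\psi)^2\,ds+O(y^5).
\]
Let $z\in[-y/2,y/2]$ be the Lazutkin parameter measured from the middle of the arc, and write $\kappa=\kappa_0e^{f(z)}$ with $f=O(y)$. Then $ds=\kappa^{-2/3}dz$ and $d\psi=\kappa^{1/3}dz$, and $\kappa_0$ cancels. Expanding to first order in $f$ gives
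\[
H=\frac{y^3}{24}+\frac16\int\Bigl(\frac{y^2}4-z^2\Bigr)f\,dz-\frac13\int z^2f\,dz+O(y^5)
=\frac{y^3}{24}-\frac1{24}\int\Bigl(\frac{y^2}4-z^2\Bigr)^2f''+O(y^5).
\]
The measure $f''$ is the sum of a bounded function and an atom of mass $\sigma_j$ at the junction, if there is one. At the junction, $y^2/4-z^2=a_-a_+$.
\end{proof}

Let $\mu$ be the sum of $W$ and the $C^4$ norms of the functions $G$ and $G_j$. In this section and in Section~\ref{subsec:thm1}, implied constants depend only on $m$, $y_0$ and an upper bound for $\mu$. Put
\[
V^-\defeq\partial_{11}H+\partial_{12}H,\qquad V^+\defeq\partial_{22}H+\partial_{12}H.
\]
We differentiate the formulas of Lemma~\ref{lem:expansion}. On all short chords,
\begin{equation}\label{eq:all}
Y=y^2/8+O(y^3),\qquad b=y/4+O(y^2).
\end{equation}
On regular chords,
\begin{equation}\label{eq:regular}
\begin{gathered}
Y'-Y=O(y^5),\qquad V^\pm=O(\mu y^4),\\
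D^4H[v]=O(y)(v_2-v_1)^4+O(\mu y^5)|v|^4.
\end{gathered}
\end{equation}
On chords crossing $c_j$,
\begin{equation}\label{eq:crossing}
\begin{gathered}
|Y'-Y|\le\frac{|\sigma_j|}{12}y^3+O(y^4),\qquad
V^\pm=\frac{\sigma_j}{12}\bigl(2a_-a_+-a_\mp^2\bigr)+O(\mu y^3),\\
D^4H[v]=-\sigma_jv_1^2v_2^2+O(y)(v_2-v_1)^4+O(\mu y)|v|^4.
\end{gathered}
\end{equation}

\subsection{Invariant circles near the boundary}

\begin{lemma}\label{lem:steps}
If an invariant circle contains a chord with $y=\eps$, and $\eps$ is small, then $g(x)-x=\eps+O(\eps^2)$ for all $x$.
\end{lemma}

\begin{proof}
Consider an orbit whose first step $y$ is small. As long as the steps lie in $[y/2,2y]$, at most $9m$ of the first $4/y$ chords cross a junction. By \eqref{eq:all}--\eqref{eq:crossing} the momentum then changes by $O(y^3)$ in total. It follows by induction that the first $4/y$ steps equal $y+O(y^2)$.

Apply this to the orbit $(x_k)$ of the given chord. Up to an integer, every $x$ lies in some $[x_k,x_{k+1}]$ with $0\le k\le2/\eps$. Since $g$ is increasing, $y\defeq g(x)-x\le3\eps$, and $g^n(x)-x=n\eps+O(\eps)$ for $n=\lceil1/\eps\rceil$. The first paragraph, applied to the orbit of $x$, gives $g^n(x)-x=ny(1+O(y))$. Hence $y=\eps+O(\eps^2)$.
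\end{proof}

For almost every $x$, the orbit $x_k=g^k(x)$ avoids the junctions and all derivatives $\xi_k\defeq Dg^k(x)>0$ exist. Differentiating $\partial_2H(x_{k-1},x_k)+\partial_1H(x_k,x_{k+1})=0$ gives the Jacobi equation
\begin{equation}\label{eq:jacobi}
b_k(\xi_{k+1}-\xi_k)-b_{k-1}(\xi_k-\xi_{k-1})=(V_k^-+V_{k-1}^+)\xi_k,
\end{equation}
where the index $k$ refers to the chord $(x_k,x_{k+1})$.

\begin{lemma}\label{lem:riccati}
Let $0<\eps\le1$, $A\ge1$ and $w>0$. Suppose that a positive sequence $(\xi_k)_{k\in\Z}$ satisfies
\[
B_k(\xi_{k+1}-\xi_k)-B_{k-1}(\xi_k-\xi_{k-1})=\eps q_k\xi_k,\qquad A^{-1}\le B_k\le A,
\]
and that the sum of $|q_k|$ over any $n=\lceil1/\eps\rceil$ consecutive indices is at most $w$. Then $\xi_{k\pm1}/\xi_k\ge1-\eps AR$ for all $k$, where $R\defeq2w+4\sqrt{Aw}$.
\end{lemma}

\begin{proof}
Put $r_k\defeq B_k(\xi_{k+1}-\xi_k)/(\eps\xi_k)$. Then $B_k+\eps r_k>0$ and
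\[
r_{k+1}=r_k-\frac{\eps r_k^2}{B_k+\eps r_k}+q_{k+1}.
\]
Suppose $r_k\le-R$. Then $r_i\le-R/2$ for $k\le i\le k+n$, and hence $r_{k+n}\le r_k+w-R^2/(4A)\le r_k-3w$. Repeating the argument contradicts $r_i>-A/\eps$. Thus $r_k>-R$, which is the bound for $\xi_{k+1}/\xi_k$. The other bound follows by reversing time.
\end{proof}

Take a circle as in Lemma~\ref{lem:steps} and multiply \eqref{eq:jacobi} by $4/\eps$. Any $\lceil1/\eps\rceil+1$ consecutive chords cross each junction at most twice. By \eqref{eq:all}--\eqref{eq:crossing}, Lemma~\ref{lem:riccati} applies with $A=2$ and $w=2W+O(\mu\eps)$. Thus, for small $\eps$,
\begin{equation}\label{eq:cone}
|\ln g'|\le\eps\Lambda\quad\text{almost everywhere},\qquad\Lambda\defeq C_0(w+\sqrt w),
\end{equation}
where $C_0$ is absolute.

\section{A fourth-order obstruction to invariant circles}\label{sec:obstruction}

In this section the invariant circle is fixed and need not be near the boundary. Constants may depend on it. The parameter $x$ may be any parameter of period $1$ that is a $C^1$ function of $s$ with positive derivative and is smooth on each closed arc. The term $s'-s$ may be omitted from $H$.

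For a compact interval $I$ of positive length, write $I_k\defeq g^k(I)=[x_k,x_k+\ell_k]$. Then $\ell_{k+1}\asymp\ell_k$. Call $I_k$ \emph{$\delta$-clean} if $\ell_k\le\delta$ and its interior contains no junction. If $I_k$ and $I_{k+1}$ are $\delta$-clean and $\delta$ is small, then $H$ is smooth on $I_k\times I_{k+1}$, with bounds independent of $I$ and $k$. We then put
\begin{equation}\label{eq:Fk}
\begin{gathered}
P_k(\tau)\defeq(x_k+\tau\ell_k,\,x_{k+1}+\tau\ell_{k+1}),\\
F_k\defeq-\frac1{24}\int_0^1\tau^2(1-\tau)^2\,D^4H(P_k(\tau))[(\ell_k,\ell_{k+1})]\,d\tau.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:obstruction}
There are no $\delta>0$ and $M\in\N$ with the following property: whenever $I_k$ is $\delta$-clean for $|k|\le K+M$, the set $\{|k|\le K\}$ is covered by consecutive disjoint blocks of at most $M$ indices, on each of which
\begin{equation}\label{eq:block}
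\sum F_k\ge\delta\sum\ell_k^4.
\end{equation}
\end{proposition}

Assume that such $\delta$ and $M$ exist. We may decrease $\delta$, and we write ``clean'' for ``$\delta$-clean''.

\subsection{A decreasing quantity}

The deviation of $g$ from an affine map on $I_k$ is measured by
\[
e_k(\tau)\defeq g(x_k+\tau\ell_k)-x_{k+1}-\tau\ell_{k+1},\qquad D_k\defeq\int_0^1e_k^2\,d\tau.
\]
Put also $b_k\defeq b(x_k,x_{k+1})$ and
\[
\Sigma_n^-\defeq\sum_{k=-2n}^{-n-1}\ell_k^{-2},\qquad\Sigma_n^+\defeq\sum_{k=n}^{2n-1}\ell_k^{-2}.
\]

\begin{lemma}\label{lem:Z}
If $I_k$ is clean for $|k|\le K+M$, there are numbers $Z_k$, $|k|\le K$, such that
\begin{gather}
Z_k-Z_{k+1}\ge c\,(D_k+\ell_k^4)\qquad(-K\le k<K),\label{eq:decrease}\\
Z_k=b_k\ell_k\int_0^1\bigl(\tfrac12-\tau\bigr)e_k(\tau)\,d\tau+O\bigl(\ell_k^2D_k^{1/2}+\ell_k^4\bigr).\label{eq:Zformula}
\end{gather}
Moreover, for $2\le2n\le K$,
\begin{equation}\label{eq:tube}
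\sum_{k=-n}^{n-1}(D_k+\ell_k^4)\le\frac C{\min\{\Sigma_n^-,\Sigma_n^+\}}.
\end{equation}
The constants do not depend on $I$, $K$ or $n$.
\end{lemma}

\begin{proof}
For $f\in C^1[0,1]$, define
\[
\cE[f]\defeq\int_0^1f-\frac{f(0)+f(1)}2+\frac{f'(1)-f'(0)}{12}.
\]
Integration by parts gives
\begin{equation}\label{eq:quadrature}
\cE[f]=\int_0^1\bigl(\tfrac12-\tau\bigr)\bigl(f'(\tau)-(1-\tau)f'(0)-\tau f'(1)\bigr)d\tau
=\frac1{24}\int_0^1\tau^2(1-\tau)^2f''''\,d\tau,
\end{equation}
where the last equality requires $f\in C^4$.

Let $U$ be a primitive of $-\partial_1H(x,g(x))$. By invariance, $U'(g(x))=\partial_2H(x,g(x))$. Hence, for a suitable constant $H_*$, the $C^1$ function
\[
\widetilde H(x,x')\defeq H(x,x')+U(x)-U(x')-H_*
\]
vanishes on the graph of $g$, together with its gradient. Since $\partial_2\widetilde H(x,x')=\int_x^{g^{-1}(x')}b(z,x')\,dz$, we have $\widetilde H\ge c(x'-g(x))^2$ on $I_k\times I_{k+1}$. Both ends of the segment $P_k$ lie on the graph of $g$, so
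\[
\cE[\widetilde H\circ P_k]=\int_0^1\widetilde H\circ P_k\,d\tau\ge cD_k.
\]
Let $E_k$ be the value of $\cE$ on the function $\tau\mapsto U(x_k+\tau\ell_k)$. Since $\cE[H\circ P_k]=-F_k$, we obtain
\begin{equation}\label{eq:E}
E_k-E_{k+1}\ge cD_k+F_k.
\end{equation}

Next,
\[
U'(x_k+\tau\ell_k)=-\partial_1H(P_k(\tau))+(b_k+O(\ell_k))e_k(\tau).
\]
The first term is smooth in $\tau$, with third derivative $O(\ell_k^3)$, and $e_k(0)=e_k(1)=0$. By \eqref{eq:quadrature}, $E_k$ satisfies \eqref{eq:Zformula}. If $k_0$ is the first index of the block containing $k$, put
\[
Z_k\defeq E_k+\sum_{i=k_0}^{k-1}(F_i-\delta\ell_i^4).
\]
Then $Z_k-E_k=O(\ell_k^4)$, which gives \eqref{eq:Zformula}. Inside a block, \eqref{eq:decrease} follows from \eqref{eq:E}. At the last index of a block it follows from \eqref{eq:E} and \eqref{eq:block}.

It remains to prove \eqref{eq:tube}. Write $d_k\defeq Z_k-Z_{k+1}>0$. By \eqref{eq:decrease} and \eqref{eq:Zformula}, $Z_k^2\le C\ell_k^2d_k$. Since $e_k=O(\ell_k)$, we also have $Z_k=O(\ell_k^2)$ and hence $d_k=O(\ell_k^2)$. Therefore $Z_{k+1}^2\le2Z_k^2+2d_k^2\le C\ell_k^2d_k$, and so $d_k\ge c|Z_kZ_{k+1}|\ell_k^{-2}$. Whenever $Z_kZ_{k+1}>0$, this says that
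\[
Z_{k+1}^{-1}-Z_k^{-1}\ge c\,\ell_k^{-2}.
\]
If $Z_{-n}>0$, summing over $-2n\le k<-n$ gives $Z_{-n}\le C/\Sigma_n^-$. If $Z_n<0$, summing over $n\le k<2n$ gives $-Z_n\le C/\Sigma_n^+$. These two upper bounds are trivial for the opposite signs. Now sum \eqref{eq:decrease} over $-n\le k<n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:obstruction}}

\noindent\textbf{The dynamics is minimal.}
No interval has all its iterates clean, since \eqref{eq:tube} would give $\ell_0^4\le C/n$ for every $n$. Suppose that the circle map induced by $g$ is not conjugate to an irrational rotation. Then either it has finite order, or there is an interval whose iterates are pairwise disjoint modulo $1$. In both cases a suitable small interval has all its iterates clean, which is impossible. Hence
\[
g(h(\theta))=h(\theta+\alpha),
\]
where $\alpha$ is irrational and $h$ is an increasing homeomorphism with $h(\theta+1)=h(\theta)+1$.

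\medskip\noindent\textbf{The conjugacy is absolutely continuous.}
Let $q\to\infty$ through the continued fraction denominators of $\alpha$, and put
\[
t\defeq\frac1{22mq},\qquad I(\theta)\defeq[h(\theta),h(\theta+t)].
\]
Since $\operatorname{dist}(j\alpha,\Z)>1/(2q)$ for $0<j<q$, any $q$ consecutive iterates of $I(\theta)$ are disjoint modulo $1$. Their lengths have sum at most $1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum\ell_k^{-2}\ge q^3\quad\text{over any $q$ consecutive indices},
\end{equation}
and the same holds for subintervals of $I(\theta)$.

Call a subinterval of $I(\theta)$ \emph{good} if its iterates are clean for $|k|\le5q$. For large $q$, Lemma~\ref{lem:Z} applies to a good interval with $K=4q$. Taking $n=2q$ gives
\begin{equation}\label{eq:good}
\sum_{k=-2q}^{2q-1}(D_k+\ell_k^4)\le Cq^{-3}.
\end{equation}
At most $11m$ points of $I(\theta)$ are mapped to a junction at a time $|k|\le5q$. So for large $q$, every $I(\theta)$ is a union of at most $11m+1$ good intervals. Consequently
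\[
\sum_{k=-2q}^{2q-1}|I(\theta+k\alpha)|^4\le Cq^{-3}\qquad\text{for every }\theta.
\]
Integrating over $\theta$ shows that the difference quotients $|I(\theta)|/t$ are bounded in $L^4(\T)$. Thus $h$ is absolutely continuous, and $\rho\defeq h'$ belongs to $L^4$.

\medskip\noindent\textbf{The reciprocal of the density.}
Let $f_t(\theta)$ denote the mean of $f$ over $[\theta,\theta+t]$, so that $|I(\theta)|=t\rho_t(\theta)$. We use the following consequence of the mean ergodic theorem. If $f^{(q)}\to f$ in $L^1(\T)$, then the average of $f^{(q)}(\theta+k\alpha)$ over $q$ consecutive indices tends to $\int f$ in $L^1(\T)$.

The set of $\theta$ for which $I(\theta)$ itself is good has measure at least $1-11qmt=1/2$. Since $\rho_t\to\rho$ in $L^1$ and $\int\rho=1$, Jensen's inequality shows that
\begin{equation}\label{eq:lower}
\sum_{k=-q}^{q-1}\ell_k^4\ge cq^{-3}
\end{equation}
on a subset $\mathcal G_q$ of measure at least $1/3$, for large $q$. On $\mathcal G_q$, \eqref{eq:tube} with $n=q$ gives $\min\{\Sigma_q^-,\Sigma_q^+\}\le Cq^3$. In other words, the average of $\rho_t^{-2}(\theta+k\alpha)$ is at most $C$ on one of the two windows
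\[
-2q\le k<-q,\qquad q\le k<2q.
\]
For each $R$ we have $\min\{R,\rho_t^{-2}\}\to\min\{R,\rho^{-2}\}$ in $L^1$. Hence $\int\min\{R,\rho^{-2}\}\le C$ with $C$ independent of $R$, and so $1/\rho\in L^2(\T)$.

\medskip\noindent\textbf{The contradiction.}
For $r\in[0,1]$, put
\[
X(\theta,r)\defeq\frac{h(\theta+rt)-h(\theta)}{|I(\theta)|},\qquad
\Phi(\theta)\defeq\int_0^1\bigl(\tfrac12-r\bigr)(X-r)\,dr.
\]
With a prime denoting $\partial_r$, define $\omega\ge0$ by
\[
\omega(\theta)^2\defeq\int_0^1\frac{(X'-1)^2}{X'}\,dr=\rho_t\cdot(1/\rho)_t-1.
\]
The Cauchy--Schwarz inequality gives $|X-r|\le\omega$, and hence $|\Phi|\le\omega$. By Lebesgue's differentiation theorem, $\omega\to0$ almost everywhere. Jensen's inequality gives $\omega^2/\rho_t^2\le((1/\rho)_t)^2$, and the right side converges in $L^1$. Therefore
\begin{equation}\label{eq:omega}
\omega^2/\rho_t^2\to0\quad\text{in }L^1(\T).
\end{equation}

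Let $\theta\in\mathcal G_q$, and let the index $k$ on $X$, $\Phi$ and $\omega$ denote evaluation at $\theta+k\alpha$. Since $e_k(X_k)=\ell_{k+1}(X_{k+1}-X_k)$, the substitution $\tau=X_k(r)$ gives
\[
\int_0^1\bigl(\tfrac12-\tau\bigr)e_k\,d\tau-\ell_{k+1}(\Phi_{k+1}-\Phi_k)
=\int_0^1e_k(X_k)\Bigl[(r-X_k)X_k'+\bigl(\tfrac12-r\bigr)(X_k'-1)\Bigr]dr.
\]
By the Cauchy--Schwarz inequality for the measure $X_k'\,dr$, the right side is at most $2D_k^{1/2}\omega_k$ in absolute value. Combining this with \eqref{eq:Zformula}, we find
\[
\frac{Z_k}{b_k\ell_k\ell_{k+1}}=\Phi_{k+1}-\Phi_k+O\Bigl(\frac{D_k^{1/2}\omega_k}{\ell_k}+D_k^{1/2}+\ell_k^2\Bigr).
\]
Sum this over either window. By \eqref{eq:good} and the Cauchy--Schwarz inequality, the error terms contribute at most
\[
C\Bigl(\frac1q\sum_k\frac{\omega^2}{\rho_t^2}(\theta+k\alpha)\Bigr)^{1/2}+\frac Cq.
\]
This tends to zero in measure by \eqref{eq:omega}, and so do the two boundary values of $\Phi$. We may therefore choose $\theta\in\mathcal G_q$ so that, on both windows,
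\begin{equation}\label{eq:small}
\sum_k\frac{Z_k}{b_k\ell_k\ell_{k+1}}\to0\qquad(q\to\infty).
\end{equation}
On the other hand, \eqref{eq:decrease} and \eqref{eq:lower} give $Z_{-q}-Z_q\ge2c'q^{-3}$ with $c'>0$. The sequence $Z_k$ is decreasing. Hence either $Z_k\ge c'q^{-3}$ throughout the left window, or $Z_k\le-c'q^{-3}$ throughout the right window. By \eqref{eq:holder}, the corresponding sum in \eqref{eq:small} is bounded away from zero. This contradiction proves the proposition.\qed

\section{Instability of the boundary}\label{sec:instability}

\subsection{Proof of Theorem~\ref{thm:unstable}}\label{subsec:thm1}

Suppose that an invariant circle contains a chord with $y=\eps$, where $\eps$ is small. We verify the property excluded by Proposition~\ref{prop:obstruction}, in the Lazutkin parameter, with $M=\lceil2/\eps\rceil$ and some $\delta\le\eps^2$.

Follow the orbit of an interior point of $I$, and start a new block each time it passes a lift of $c_1$. By Lemma~\ref{lem:steps}, a block has at most $M$ indices. Suppose the intervals involved are clean. For each $j$, the block contains exactly one index $k_j$ such that the chords in $I_{k_j}\times I_{k_j+1}$ cross $c_j$. For its other indices the chords are regular.

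Let $\ell$ be the length of the first interval of the block. By \eqref{eq:cone}, all lengths involved lie in $[e^{-3\Lambda}\ell,e^{3\Lambda}\ell]$, and $|\ell_{k+1}-\ell_k|\le2\eps\Lambda\ell_k$. Moreover $\Lambda^4=O(\mu)$. Hence \eqref{eq:regular}, \eqref{eq:crossing} and \eqref{eq:Fk} give
\[
720\sum F_k=\sum_j\sigma_j\ell_{k_j}^2\ell_{k_j+1}^2+O(\mu\eps)\ell^4.
\]
In case (i), the right side is at least
\begin{equation}\label{eq:casei}
\bigl(We^{-12\Lambda}-O(\mu\eps)\bigr)\ell^4.
\end{equation}
In case (ii), it is at least
\[
\Bigl(\sum_j\sigma_j-W(e^{12\Lambda}-1)-O(\mu\eps)\Bigr)\ell^4.
\]
If $C_*\ge1$, condition (ii) forces $0<W<1$. For small $\eps$ we then have $w\le3W$, so $e^{12\Lambda}-1\le C_1\sqrt W$ with $C_1$ absolute. Take $C_*\defeq\max\{1,C_1\}$.

In both cases the coefficient of $\ell^4$ is positive for small $\eps$, so \eqref{eq:block} holds for some $\delta>0$. This contradicts Proposition~\ref{prop:obstruction}. Hence no invariant circle contains a very short chord.\qed

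\subsection{Proof of Theorem~\ref{thm:none}}

For $\Omega_\lambda$, rescaled so that $\mathcal L=1$ and with the junction at $x=0$, the functions in Lemma~\ref{lem:expansion} depend smoothly on $\lambda$ and vanish at $\lambda=0$. Thus $\mu=O(\lambda)$, while $\sigma_1=W\asymp\lambda$. By \eqref{eq:casei}, the collar in Theorem~\ref{thm:unstable} can be chosen independently of small $\lambda>0$. By reversibility, the same holds near $\vartheta=\pi$.

Suppose that an invariant circle avoids these two collars. We now use the parameter $x=\varphi/(2\pi)$ and the generating function $H=-|\gamma(x')-\gamma(x)|$. On the circle, $y_1\le y\le1-y_1$ with $y_1>0$ independent of $\lambda$. Write $r=1+\lambda f(x)$, so that $f''''=24(2\pi)^4$ away from the integers. The chord has squared length $(r-r')^2+4rr'\sin^2\pi y$. Hence
\[
H=-2\sin\pi y-\lambda\bigl(f(x)+f(x')\bigr)\sin\pi y+O(\lambda^2)
\]
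for $y_1/2\le y\le1-y_1/2$, together with four derivatives, away from the lines $x\in\Z$ and $x'\in\Z$.

In \eqref{eq:jacobi} we therefore have $b\asymp1$ and $V^\pm=O(\lambda)$. Lemma~\ref{lem:riccati} with $\eps=1$ gives $g'=1+O(\sqrt\lambda)$, so $\ell_{k+1}=(1+O(\sqrt\lambda))\ell_k$. It follows that
\[
D^4H[(\ell_k,\ell_{k+1})]=\bigl(-48(2\pi)^4\lambda\sin\pi y+O(\lambda^{3/2})\bigr)\ell_k^4\le-c\lambda\ell_k^4
\]
for small $\lambda$. Thus \eqref{eq:block} holds with blocks of one index, which contradicts Proposition~\ref{prop:obstruction}.\qed

\subsection{Strong concave corners}\label{subsec:large}

We prove the assertion of Remark~\ref{rem:large}. Let there be one junction, and take an invariant circle as in Lemma~\ref{lem:steps}. Choose an orbit satisfying \eqref{eq:jacobi} whose chord $(x_0,x_1)$ crosses the junction with $a_\pm=\eps/2+O(\eps^2)$. By \eqref{eq:crossing},
\[
4\eps^{-2}(V_0^-+V_0^+)=\sigma/6+O(\eps).
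\]
For some $n=1/\eps+O(1)$, all other chords with $|k|\le n$ are regular. By \eqref{eq:cone}, $\xi_k\asymp\xi_0$ in this range. By \eqref{eq:jacobi} and \eqref{eq:regular}, the slope $(\xi_{k+1}-\xi_k)/\eps$ is constant up to $O(\eps)\xi_0$ on each side of the crossing, and it changes there by $(\sigma/6+O(\eps))\xi_0$. Hence
\[
0<\xi_n+\xi_{-n}=\bigl(2+\sigma/6+O(\eps)\bigr)\xi_0.
\]
For $\sigma<-12$ and small $\eps$ this is impossible.

\section{Persistence under a one-sided bound}\label{sec:persistence}

For a functional $\cA$, write $\cA_k$ for its $k$th derivative. Let $z(r)$ be a smooth curve. Suppose that $z''(r)$ lies in a fixed linear subspace on which $\cA_1(z(r))$ vanishes for all $r$. Then
\begin{equation}\label{eq:envelope}
(\cA\circ z)''''=\cA_4[z']-3\cA_2[z''].
\end{equation}
Indeed, for $w$ in the subspace, differentiation gives $\cA_2[z',w]=0$ and $\cA_3[z',z',w]=-\cA_2[z'',w]$. Hence $(\cA\circ z)''=\cA_2[z']$ and $(\cA\circ z)'''=\cA_3[z']$, and one more differentiation gives \eqref{eq:envelope}.

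In this section we write $u_\pm(\theta)\defeq u(\theta\pm\beta)$.

\begin{proposition}\label{prop:persistence}
There is an absolute constant $\eta_0>0$ with the following property. Let $R\in C^2(\R^2)$ satisfy $R(t+1,t'+1)=R(t,t')$. Assume that its partial derivatives of order at most two are bounded by $1/2$, and that
\begin{equation}\label{eq:onesided}
D^4R[v]\le\eta_0|v|^4\qquad(v\in\R^2)
\end{equation}
in the sense of distributions. Put $S(t,t')\defeq\frac12(t'-t)^2+R(t,t')$. Then there is an increasing homeomorphism $h$ of $\R$ with $h(\theta+1)=h(\theta)+1$ and
\begin{equation}\label{eq:hull}
\partial_1S(h,h_+)+\partial_2S(h_-,h)=0.
\end{equation}
\end{proposition}

\begin{proof}
Mollification preserves the hypotheses, so assume first that $R$ is smooth. Fix $\nu>0$. For $\lambda\in[0,1]$ put $S^\lambda\defeq\frac12(t'-t)^2+\lambda R$ and
\[
\cA(h)\defeq\int_\T\Bigl(\frac\nu2h'^2+S^\lambda(h,h_+)\Bigr)d\theta,
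\]
where $h-\mathrm{id}$ is periodic. The critical points of $\cA$ are the solutions of
\begin{equation}\label{eq:viscous}
-\nu h''+\partial_1S^\lambda(h,h_+)+\partial_2S^\lambda(h_-,h)=0.
\end{equation}
By translating $\theta$ we may assume that $h-\mathrm{id}$ has zero mean.

\medskip\noindent\textbf{The a priori estimate.}
Let $h$ be a solution with $h'>0$. Then $h$ is smooth and $h'$ solves the linearized equation. Integration by parts gives, for periodic $\phi$,
\begin{equation}\label{eq:ground}
\cA_2[h'\phi]=\nu\int h'^2\phi'^2+\int\bigl(-\partial_{12}S^\lambda(h,h_+)\bigr)h'h'_+(\phi_+-\phi)^2.
\end{equation}
Put $u\defeq\ln h'$ and $\mathcal N(h)\defeq\|(u_+-u)'\|_{4/3}$. We claim that
\begin{equation}\label{eq:apriori}
\mathcal N(h)\le1\quad\Longrightarrow\quad
\int_\T\bigl(h'^4+h'^{-4}\bigr)\le C_2\quad\text{and}\quad\mathcal N(h)\le\tfrac12,
\end{equation}
where $C_2$ is absolute.

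Lemma~\ref{lem:exp} bounds $\int e^{\pm4(u-\bar u)}$, where $\bar u$ is the mean of $u$. Since $\int e^u=1$, this also bounds $|\bar u|$, and the first assertion follows. For the second, note that the translates $h(\cdot+r)$ are critical points with the same value of $\cA$. By \eqref{eq:envelope} and \eqref{eq:onesided},
\[
3\cA_2[h'']=\cA_4[h']=\lambda\int D^4R(h,h_+)[(h',h'_+)]\le4\eta_0\int h'^4.
\]
Apply \eqref{eq:ground} with $\phi=u'$. Since $-\partial_{12}S^\lambda\ge1/2$, we obtain $\int h'h'_+(u_+'-u')^2\le3\eta_0C_2$. H\"older's inequality now gives
\[
\mathcal N(h)\le(3\eta_0C_2)^{1/2}\,\|(h'h'_+)^{-1/2}\|_4\le(3\eta_0C_2)^{1/2}C_2^{1/4}.
\]
This is at most $1/2$ if $\eta_0$ is small, which proves \eqref{eq:apriori}.

\medskip\noindent\textbf{Continuation.}
Consider the set of $\lambda\in[0,1]$ for which \eqref{eq:viscous} has a solution with $h'>0$ and $\mathcal N(h)\le1$. It contains $0$, with $h=\mathrm{id}$.

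The set is closed. Indeed, for fixed $\nu$ the increasing solutions are bounded in every $C^k$ by \eqref{eq:viscous}. A limit of such solutions has $\int h'^{-4}\le C_2$ and a Lipschitz derivative, so its derivative cannot vanish.

To see that it is open, replace the right side of \eqref{eq:viscous} by an unknown constant $d$. Let $\mathsf L$ be the linearization of the left side. The map $(w,d)\mapsto\mathsf Lw-d$ sends pairs consisting of a zero-mean $C^2$ function and a number to $C^0(\T)$. It is a compact perturbation of an isomorphism. If $\mathsf Lw=d$, pairing with $h'$ gives $d=0$. Then \eqref{eq:ground} shows that $w$ is a multiple of $h'$, and so $w=0$. Thus the implicit function theorem gives solutions $(h,d)$ for all nearby $\lambda$. Multiplying the equation by $h'$ and integrating shows that $d=0$, because the left side becomes the integral of a total derivative. By \eqref{eq:apriori} and continuity, these solutions satisfy $h'>0$ and $\mathcal N(h)\le1$.

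Hence there is a solution for $\lambda=1$.

\medskip\noindent\textbf{The limit.}
Let $\nu$ and the mollification parameter tend to zero. By \eqref{eq:apriori} and H\"older's inequality, the solutions satisfy
\[
c(\theta'-\theta)^{5/4}\le h(\theta')-h(\theta)\le C(\theta'-\theta)^{3/4}\qquad(0\le\theta'-\theta\le1)
\]
with absolute constants. A subsequence converges uniformly to a homeomorphism. Since $\nu h''\to0$ in distributions, the limit solves \eqref{eq:hull}.
\end{proof}

\section{The return map and stability of the boundary}\label{sec:return}

Assume that $\sigma_j\le0$ for all $j$ and that $W\le1$. Place the origin of the Lazutkin parameter so that $[-2a,2a]$ contains no junction, where $0<a<1/8$. Let $N$ be a large integer and $\eps\defeq1/N$.

In this section $C$ denotes an absolute constant, whereas the constants in $O(\cdot)$ may depend on the table. We write $\zeta\defeq W+O(\eps)$, where the implied constant may grow from line to line. All maps are considered on fixed bounded sets.

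\subsection{Rescaling}

At the $k$th reflection, $0\le k\le N$, we use the coordinates $(t_k,p_k)$ defined by
\[
x=\eps(k+t_k),\qquad Y=\frac{\eps^2}8+\frac{\eps^3}4p_k.
\]
In these coordinates one step of the billiard map has the generating function
\[
\mathsf H\defeq4\eps^{-4}\bigl(H-\eps^2y/8\bigr).
\]
Its fourth derivative with respect to $(t_k,t_{k+1})$ is $4D^4H$.

On regular chords, Lemma~\ref{lem:expansion} gives
\[
y=(8Y)^{1/2}+(8Y)^{3/2}G^{(1)},\qquad Y'=Y+(8Y)^{5/2}G^{(2)},
\]
where $G^{(1)}$ and $G^{(2)}$ are smooth functions of $(x,Y^{1/2})$. Hence
\begin{equation}\label{eq:onestep}
(t_{k+1},p_{k+1})=(t_k+\eps p_k,\,p_k)+O(\eps^2)\quad\text{in }C^r\text{ for every }r.
\end{equation}
On all chords with no endpoint at a junction, the linearized step is
\begin{equation}\label{eq:linear}
\dot t_{k+1}-\dot t_k=\frac{\eps^2}{4b}\dot p_k+\frac{V^-}b\dot t_k,\qquad
\dot p_{k+1}-\dot p_k=4\eps^{-2}\bigl(V^-\dot t_k+V^+\dot t_{k+1}\bigr).
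\end{equation}
By \eqref{eq:all} and \eqref{eq:crossing}, a step crossing $c_j$ and its differential differ from those of the shear in \eqref{eq:onestep} by at most $C|\sigma_j|+O(\eps)$. Each junction is crossed once. Let $T_k$ be the locally Lipschitz map $(t_0,p_0)\mapsto(t_k,p_k)$. The discrete Gronwall inequality gives
\begin{equation}\label{eq:shear}
\bigl\|T_k(t,p)-(t+k\eps p,\,p)\bigr\|_{W^{1,\infty}}\le C\zeta\qquad(0\le k\le N).
\end{equation}

\subsection{A twist map of the cylinder}

The charts for $k=0$ and $k=N$ agree modulo the period of $x$. Let $\Theta$ be the billiard map with both source and target written in this chart. Then $\Theta$ commutes with $T_N$, and $\Theta(t,p)=(t+1,p)+O(\eps)$ in every $C^r$.

We conjugate $\Theta$ to an exact translation. Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_i\phi(\cdot+i)=1$. Write $\Theta^i(z)=(t^i,p^i)$ and put
\[
\Psi_0(z)\defeq\frac{\sum_i\phi(t^i)\,(t^i-i,\,p^i)}{\sum_i\phi(t^i)}.
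\]
Then $\Psi_0=\mathrm{id}+O(\eps)$ in every $C^r$, and $\Psi_0\circ\Theta=\Psi_0+(1,0)$. The image of $dt\wedge dp$ under $\Psi_0$ has a density $\varrho(t,p)=1+O(\eps)$ that is $1$-periodic in $t$. Composing $\Psi_0$ with $(t,p)\mapsto(t,\int_0^p\varrho)$, we obtain an area-preserving map $\Psi$ such that
\[
\Psi=\mathrm{id}+O(\eps)\ \text{in every }C^r,\qquad\Psi\circ\Theta=\Psi+(1,0).
\]

The map $\mathcal F\defeq\Psi\circ T_N\circ\Psi^{-1}$ commutes with the translation by $(1,0)$. It is $C^{1,1}$, because $T$ is $C^{1,1}$ in the coordinates $(s,\vartheta)$ and the chart lies over a smooth arc. By \eqref{eq:shear}, it is within $C\zeta$ of $(t,p)\mapsto(t+p,p)$ in $C^1$. For small $\zeta$ it therefore has a generating function $S(t,t')$ on the strip $|t'-t|\le10$.

The function $S$ is periodic. To see this, write $\Psi^*(p\,dt)-p\,dt=df$. Since $\Theta^*(p\,dt)-p\,dt=d\mathsf H$ and translations preserve $p\,dt$, the function $\mathsf H+f\circ\Theta-f$ is constant. As a function of the initial point, $S$ is equal to
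\[
\sum_{k=0}^{N-1}\mathsf H\circ T^k+f\circ T_N-f,
\]
and this expression is then invariant under $\Theta$. Thus $S(t+1,t'+1)=S(t,t')$. After adjusting a constant,
\begin{equation}\label{eq:R}
R\defeq S-\tfrac12(t'-t)^2\quad\text{satisfies}\quad\|R\|_{C^2}\le C\zeta.
\end{equation}

Regard the intermediate positions $t_k$ as functions of $(t,t')$. By \eqref{eq:shear} and \eqref{eq:linear}, their derivatives $\dot t_k$ in a direction $v\in\R^2$ satisfy
\begin{equation}\label{eq:field}
\bigl|\dot t_k-(1-k\eps)v_1-k\eps v_2\bigr|\le C\zeta|v|,\qquad\dot t_{k+1}-\dot t_k=O(\eps)|v|.
\end{equation}

\begin{lemma}\label{lem:fourth}
If $\zeta$ is small, then $D^4R[v]\le C\zeta|v|^4$ in the sense of distributions on $|t'-t|<10$.
\end{lemma}

\begin{proof}
Put $n\defeq\lfloor aN\rfloor$. The first $n$ and the last $n$ chords are regular. By \eqref{eq:onestep}, the map $T_n\circ\Psi^{-1}$ is $O(\eps)$-close to $(t,p)\mapsto(t+ap,p)$ in every $C^r$. The same holds for the last $n$ steps followed by $\Psi$. These two maps have smooth generating functions $S^-$ and $S^+$, with negative mixed derivatives and with fourth derivatives $O(\eps)$. Up to a constant, $S(t,t')$ is the value of
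\[
\cA\defeq S^-(t,t_n)+\sum_{k=n}^{N-n-1}\mathsf H(t_k,t_{k+1})+S^+(t_{N-n},t')
\]
at the critical point in the interior variables $t_n,\dots,t_{N-n}$ given by the orbit.

The Hessian of $\cA$ in the interior variables is tridiagonal, with negative off-diagonal entries. By \eqref{eq:field}, the direction $v=(1,1)$ gives a positive solution of the linearized equations. The discrete form of \eqref{eq:ground} then shows that this Hessian is positive definite. Let $\mathcal Z$ be the set of $(t,t')$ whose orbit segment meets a junction. It is closed, and it has measure zero because every $t_k$ increases strictly in the direction $(1,1)$.

\emph{The regular part.} Outside $\mathcal Z$ all the functions involved are smooth, and \eqref{eq:envelope} gives $D^4S[v]\le\cA_4[(v_1,\dot t_n,\dots,\dot t_{N-n},v_2)]$. By \eqref{eq:field}, $|\dot t_k|\le2|v|$. By \eqref{eq:regular} and \eqref{eq:crossing},
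\begin{equation}\label{eq:offZ}
D^4S[v]\le\bigl(64W+O(\eps)\bigr)|v|^4\qquad\text{outside }\mathcal Z.
\end{equation}

\emph{The singular part.} Fix $N$, and use arclengths $s_k$ as the interior variables. Then $\cA$ is $C^{2,1}$, and the $s_k$ are $C^{1,1}$ functions of $(t,t')$. The positive solution used above persists on $\mathcal Z$ by continuity, so the interior Hessian is positive definite everywhere. Hence
\begin{equation}\label{eq:min}
D^2S[v]=\min_w\cA_2[(v_1,w,v_2)],
\end{equation}
and the minimizer is locally bounded. In arclength, a chord of length $L$ with angles $\vartheta$ and $\vartheta'$ satisfies
\[
D^2H[w]=\kappa(s)\sin\vartheta\,w_1^2+\kappa(s')\sin\vartheta'\,w_2^2-\frac{(w_1\sin\vartheta+w_2\sin\vartheta')^2}L.
\]
Here $L$, $\vartheta$ and $\vartheta'$ are $C^{1,1}$ functions of $(s,s')$, and the sines are positive. Since all $\sigma_j\le0$, the function $\kappa$ is Lipschitz and semiconcave. The remaining terms of $\cA$ are smooth or cancel in the interior. Thus the functions of $(t,t')$ under the minimum in \eqref{eq:min} are locally semiconcave, uniformly for bounded $w$. Their minimum $D^2S[v]$ is then locally semiconcave too.

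It follows that $D^4S[v]$ is a measure that is locally bounded above by a multiple of Lebesgue measure. Its restriction to the null set $\mathcal Z$ is therefore nonpositive. Together with \eqref{eq:offZ}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

Let $|v|=1$. Along lines of direction $v$, the function $D^2R[v]$ is bounded by $C\zeta$ and its second derivative is at most $C\zeta$, by \eqref{eq:R} and Lemma~\ref{lem:fourth}. Hence $|D^3R[v]|\le C\zeta$ on $|t'-t|\le8$.

Fix a smooth function $\chi\ge0$ that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. By the Leibniz rule, $\chi(t'-t)R$ has $C^2$ norm at most $C\zeta$ and satisfies \eqref{eq:onesided} with $C\zeta$ in place of $\eta_0$. Choose $w_*$ small, and then $N$ large, so that Proposition~\ref{prop:persistence} applies to this function. Let $h$ be the resulting homeomorphism, translated so that $h(0)=0$. Since $0<h_+-h<1$, it solves \eqref{eq:hull} for the original function $S$.

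For $|\theta|\le3$, put
\[
K(\theta)\defeq\Psi^{-1}\bigl(h(\theta),\,-\partial_1S(h(\theta),h(\theta+\beta))\bigr),
\]
and regard it as a point of the lifted $(x,Y)$ phase space. For $|\theta|\le2$ we have
\[
TK(\theta)=K(\theta+1),\qquad T^NK(\theta)=K(\theta+\beta)+(1,0).
\]
Extend $K$ continuously to $\R$ by the first relation. The second then holds for all $\theta$, and so
\[
K(\theta+N-\beta)=K(\theta)+(1,0).
\]

It remains to check that $x\circ K$ is strictly increasing. For $0\le\theta<\theta'\le1$, let $v_0,v_1,v_2>0$ be the increments of $h_-,h,h_+$ between $\theta$ and $\theta'$. Subtracting the equations \eqref{eq:hull} at these two points gives $v_0+v_2\le6v_1$. The same argument at $\theta+\beta$ and $\theta'+\beta$ gives $v_1\le6v_2$. By \eqref{eq:field}, the increment of each $t_k$ is positive if $\zeta$ is small. Thus $x\circ K$ increases strictly on $[k,k+1]$ for $0\le k<N$, and hence on $\R$.

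The image of $K$ is therefore an invariant circle, on which $T$ is conjugate to the rotation by $1/(N-\beta)$. On this circle $Y=O(\eps^2)$, so $\vartheta=O(1/N)$.\qed

\subsection{Proof of Corollary~\ref{cor:string}}\label{subsec:string}

Take the regular $n$-gon of side $1$, with $n=2k+1\ge5$. The lines of two sides whose outer normals make the angle $2\pi k/n$ meet at distance
\[
A\defeq\tfrac12\cot\frac\pi n\,\tan\frac{k\pi}n\asymp n^2
\]
from the midpoints of these sides. By symmetry, the $n$ points so obtained lie on one string curve. Each side line contains two of them, so they are all the points where the curve crosses a side line. The curve thus consists of $n$ congruent elliptic arcs whose foci are vertices of the polygon.

Along each arc the distances to the foci are $A\pm z$, where $z$ increases from $-1/2$ to $1/2$. At a junction the two arcs have the same focal rays, and their focal distances are interchanged. Hence they have the same tangent and the same curvature there, and the table is admissible.

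If $2d>1$ is the distance between the foci, then on each arc
\[
\kappa=\mathrm{const}\cdot(A^2-z^2)^{-3/2},\qquad
\frac{dx}{dz}=\frac{\mathrm{const}}{\sqrt{(A^2-z^2)(d^2-z^2)}}.
\]
The function $dx/dz$ has mean $1/n$ and is largest at the endpoints, so $dz/dx\le n$ there. Since $d\ln\kappa/dz=3z/(A^2-z^2)$, we obtain
\[
-\frac{3n}{A^2-1/4}\le\sigma_j<0.
\]
Thus $W=O(n^{-2})$, and Theorem~\ref{thm:stable} applies for large $n$.\qed

\appendix
\section{An exponential estimate for the difference equation}\label{app:exp}

For $k\ne0$ and integers $s\ge0$, put
\[
m_k\defeq\frac1{2\pi ik(e^{2\pi ik\beta}-1)},\qquad\mathcal I_s\defeq\{k\in\Z:2^s\le|k|<2^{s+1}\}.
\]
The multiplier $(m_k)$ was studied by Meyer and Herman; see \cite{Her86}. We need two estimates of Li and Wang \cite[Section~2.1 and Lemma~2.1]{LW26}. The second is a case of the Littlewood--Paley inequality.

\begin{proposition}\label{prop:LW}
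\leavevmode
\begin{enumerate}
\item There is a constant $S_0$ such that $\sum_{k\in\mathcal I_s}|m_k|^{4/3}\le S_0$ for all $s$.
\item If $(f_s)$ is a finite family of trigonometric polynomials and the frequencies of $f_s$ lie in $\mathcal I_s$, then $\|\sum_sf_s\|_4^2\le16\sum_s\|f_s\|_4^2$.
\end{enumerate}
\end{proposition}

In \cite{LW26}, part (i) is stated with Fej\'er weights, uniformly in their order, for every number of constant type. Letting the order tend to infinity removes the weights.

\begin{lemma}\label{lem:exp}
Let $u\in C^\infty(\T)$ be real, with mean $\bar u$, and let $\eta\defeq(u(\cdot+\beta)-u)'$. For every $\lambda\in\R$,
\[
\int_\T e^{\lambda(u-\bar u)}\le\exp\bigl(16S_0^{3/2}\lambda^2\|\eta\|_{4/3}^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $(c_k)$ be finitely supported. Apply Proposition~\ref{prop:LW}(ii), and then the Hausdorff--Young and H\"older inequalities on each block. This gives
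\[
\Bigl\|\sum_{k\ne0}|m_k|^{1/3}c_ke^{2\pi ik\theta}\Bigr\|_4^2\le16S_0^{1/2}\sum_k|c_k|^2.
\]
By duality, $\sum_{k\ne0}|m_k|^{2/3}|\widehat\eta(k)|^2\le16S_0^{1/2}\|\eta\|_{4/3}^2$.

Let $u_s$ be the part of $u$ with frequencies in $\mathcal I_s$, and put $A_s\defeq\|u_s\|_\infty$. Since $\widehat u(k)=m_k\widehat\eta(k)$, the Cauchy--Schwarz inequality and Proposition~\ref{prop:LW}(i) give
\[
\sum_sA_s^2\le S_0\sum_{k\ne0}|m_k|^{2/3}|\widehat\eta(k)|^2\le16S_0^{3/2}\|\eta\|_{4/3}^2.
\]
A product of distinct blocks $u_s$ whose indices have the same parity has zero mean, because $2^{s-1}+2^{s-3}+\dots<2^s$. By convexity, whenever $A_s>0$,
\[
e^{2\lambda u_s}\le\cosh(2\lambda A_s)+u_s\sinh(2\lambda A_s)/A_s.
\]
Multiplying these inequalities over one parity class and integrating, we obtain
\[
\int_\T\exp\Bigl(2\lambda\sum u_s\Bigr)\le\prod\cosh(2\lambda A_s)\le\exp\Bigl(2\lambda^2\sum A_s^2\Bigr).
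\]
The Cauchy--Schwarz inequality for the two parity classes completes the proof.
\end{proof}

\end{document}
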